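\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\medskip\noindent}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\TT}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\Mb}{\overline M}
\newcommand{\td}{{\rm td}}
\newcommand{\Res}{{\rm Res}\,}
\begin{document}

\begin{center}
{\bf A mirror theorem for all orbifold genera of spaces of rational curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\nt {\bf 1. Introduction.} The mirror theorem began as a prediction about the quintic three-fold \cite{COGP}. In the form proved by Givental \cite{Gi1} and Lian-Liu-Yau \cite{LLY}, it says that the one-point Gromov-Witten invariants of a Fano or Calabi-Yau complete intersection $S\subset\PP^n$ come from a hypergeometric series by a change of variables. Bertram \cite{Be} traced the change of variables to the self-similar boundary of the space of stable maps and extended the theorem to projective bundles. Coates and Givental \cite{CG1} removed the restriction on the degrees.

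These theorems use only the virtual fundamental class of the moduli space. But that space is an orbifold with a virtual tangent bundle, and for each group $\Gamma$ one may ask for the Chern numbers of the locus of maps with an action of $\Gamma$. They are packaged by {\it orbifold genera}. The trivial group is the subject of \cite{CG2}. Single automorphisms are what quantum K-theory sees. There the mirror theorem is due to Givental, Lee and Tonita \cite{GL,GT,Gi2}, and other K-theoretic characteristic classes are treated by Huq-Kuruvilla \cite{HK}. Commuting pairs of automorphisms are needed for the orbifold elliptic genus \cite{BL}. Commuting $r$-tuples are needed for the Morava theories of height $r$ \cite{HKR}, in which Gromov-Witten invariants were defined in \cite{AMS}. I know of no mirror theorem that goes beyond single automorphisms.

In this paper we prove the mirror theorem for every $\Gamma$, abelian or not, for every genus, and for complete intersections of every type.

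Let $\Gamma$ be a topologically finitely generated profinite group, for example a finite group or $\widehat\ZZ^r$. Genera for $\Gamma$ are defined in \S2. For now, think of a genus as a function $x(t)$ on a one-dimensional group whose torsion points are the characters of $\Gamma$. It is $t$ for cohomology, $1-\exp(-t)$ for K-theory, and a ratio of theta functions for the elliptic genus. A genus has its own Euler classes $\epsilon$ and push-forwards $e_!$, and it induces a genus $x^H$ for each open subgroup $H\subset\Gamma$.

Let $S$ have type $(l_1,\dots,l_r)$, let $e:\Mb_{0,1}(\PP^n,d)\to\PP^n$ be the evaluation map, and let $\psi$ be the cotangent class. Let $E_d$ be the bundle whose fiber at $f$ consists of the sections of $\bigoplus_s f^*{\cal O}(l_s)$ that vanish at the marked point. Set:
$$J=1+\sum_{d>0}q^d\,e_!\left(\frac{\epsilon(E_d)}{x(t)\,x(t-\psi)}\right),\qquad
\phi_d(h,t)=\frac{\prod_{s}\prod_{k=1}^{dl_s}x(l_sh+kt)}{\prod_{k=1}^d x(h+kt)^{n+1}}$$
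where $h$ is the hyperplane class. Every function of $t$ is uniquely the sum of a {\it regular} function and a {\it purely polar} one, and $x(t)(J-1)$ is purely polar.

\nt {\bf Theorem A (The Mirror Formula):} {\it There are unique polynomials $\lambda^H_k(\xi,t)$ of degree at most $n$ in $\xi$, with regular coefficients, one for each open $H\subset\Gamma$ and each $k\ge1$, with the following property. If
$$F=\sum_{d\ge0}q^d\phi_d\,\exp\left(\sum_{H\subset\Gamma}\ \sum_{k\ge1}
\frac{q^{k[\Gamma:H]}}{[\Gamma:H]}\cdot\frac{\lambda_k^H\big(x^H(h+dt),t\big)}{x^H(t)}\right)$$
then $x(t)(F-1)$ is purely polar, and likewise with any open subgroup in place of $\Gamma$. For these polynomials, $J=F$.}

\medskip

The $\lambda^H_k$ are computed from the $\phi_d$ alone, one degree at a time. For $\Gamma=1$ and $x(t)=t$ we recover the main theorem of \cite{Be}. For the elliptic genus, $\sum q^d\phi_d$ is a theta hypergeometric series, and the change of variables is a sum over isogenies of the kind found in the product formulas of \cite{DMVV,Ta,Ga}. In \S7 we extend the theorem to projective bundles and to any number of marked points.

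For Calabi-Yau three-folds the answer can be written in terms of the instanton numbers $n_d$. Let $\ell$ and $pt$ be the classes of a line and a point on $S$.

\nt {\bf Theorem B (The Multiple Cover Formula):} {\it There are functions $A_k(t)$ and $B_k(t)$, depending only on the genus, such that for every Calabi-Yau complete intersection three-fold:}
$$J|_S=1+\sum_{d,k\ge1}n_d\,q^{dk}\big(d\,A_k(t)\,\ell+B_k(t)\,pt\big).$$

They are described in \S6. In cohomology they are $1/(kt)^2$ and $-2/(kt)^3$. For Ochanine's elliptic genus they have the poles of the Weierstrass functions $\wp(kt)$ and $\wp'(kt)$. In K-theory, a formula of this shape was conjectured in \cite{JM,GS} and proved by Chou and Lee \cite{CL}.

Several ingredients of the proof are borrowed. The recursion in \S3 is Givental's. The idea of characterizing $J$ by its germs at torsion points, and of cutting a symmetric curve into a core and arms, comes from \cite{GT,Gi2}. For K-theory, condition (P2) below is a form of the admissibility of \cite{KS}. The main new step is \S4, where logarithmic tangent bundles on the graph space give that condition for every group and genus, without a quantum Riemann-Roch theorem. All coefficients are in characteristic zero, and no integrality is claimed.

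\bigskip

\nt {\bf 2. Orbifold Genera of Stable Map Spaces.} Subgroups will be open, and representations and homomorphisms continuous. There are finitely many subgroups of each index, and each is finitely generated. Characters of $\Gamma$ are written additively, and $\Gamma_a$ is the kernel of the character $a$.

\nt {\bf Definition:} A {\it genus} for $\Gamma$ is a choice of a series $x_\rho(w)\in\CC[[w]]$ for each irreducible representation $\rho$, such that the series $x_0$ of the trivial representation has a simple zero at $w=0$ and all the others are units.

\medskip

A vector bundle with a fiberwise action of $\Gamma$ splits as $V=\bigoplus\rho\otimes V_\rho$. With $w$ running over the Chern roots of $V_\rho$, put:
$$\epsilon(V)=\prod_\rho\prod_w x_\rho(w),\qquad \td(V)=c_{\rm top}(V^\Gamma)/\epsilon(V).$$
The Chern roots of $V^\Gamma$ are cancelled in the ratio, so $\td(V)$ is invertible.

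The genus $x^H$ is defined by $\epsilon^H(V)=\epsilon({\rm Ind}_H^\Gamma V)$. By Frobenius reciprocity it is a genus for $H$, and $\td^H(V)=\td({\rm Ind}_H^\Gamma V)$. The construction is transitive in $H$. A superscript $H$ on any object will mean that it is formed from $(H,x^H)$. If $a$ has order $m$, then:
\begin{equation}\label{norm}
x_0^{\Gamma_a}(w)=\prod_{k=1}^m x_{ka}(w).
\end{equation}

For a smooth proper Deligne-Mumford stack $M$, let $IM$ be the stack of points of $M$ together with a homomorphism from $\Gamma$ to the automorphism group. It is smooth and proper, with tangent bundle $(TM)^\Gamma$. For a cohomology class $\beta$ on $IM$ and a map $e:M\to\PP^n$, define:
$$\langle\beta\rangle_M=\int_{IM}\beta\,\td(TM),\qquad
e_!\beta=\frac{e_*(\beta\,\td(TM))}{\td(T\PP^n)}.$$

\nt {\bf Definition:} A {\it function} of $t$ is a collection of germs $f_a\in\CC((t))$, one for each character $a$, of which only finitely many have poles. It is {\it regular} if none has a pole. It is {\it purely polar} if it is a linear combination of Taylor coefficients in $w$ of the functions with germs $1/x_{a+b}(t+w)$, where $b$ is a character.

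\medskip

The coefficient of $w^j$ has a pole of order exactly $j+1$ at $a=-b$ and no other pole. So each function splits uniquely as $f=[f]_++[f]_-$ into regular and purely polar parts. Functions for $H$ give functions for $\Gamma$ by restriction of characters.

In \S1, $x(lh+kt)$ has germs $x_{ka}(lh+kt)$. The germs of $x(t-\psi)$ are $x_{a+b}(t-\psi)$, where $b$ is the character by which $\Gamma$ acts on the tangent line $L$ at the marked point. Since $\psi$ is nilpotent, $x(t)(J-1)$ is purely polar.

\nt {\bf Remark:} For any bundle $V$ we have $\epsilon(V)\td(TM)=c_{\rm top}(V^\Gamma)\td(TM-V)$. So $J\cdot\prod_s x_0(l_sh)$ records the integrals of $\td$ of the virtual tangent bundle, times powers of $h$ and $\psi$, over the virtual class of $I\Mb_{0,1}(S,d)$. Differentiating with respect to the coefficients of the $x_\rho$, we may replace $\td$ by any polynomial in the Chern classes of the isotypic parts of that bundle. Theorem A computes all these numbers.

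\nt {\bf Lemma 2.1:} {\it The polynomials $\lambda_k^H$ of Theorem A exist and are unique.}

\medskip

{\bf Proof:} The coefficient of $q^d$ in $x(t)F$ is $\lambda_d^\Gamma(x_0(h),t)+P_d$, where $P_d$ involves only the $\lambda_k^H$ with $k<d$. The powers $1,x_0(h),\dots,x_0(h)^n$ are a basis of $H^*(\PP^n)$, so the condition
$$\lambda^\Gamma_d(x_0(h),t)=-[P_d]_+$$
has exactly one solution. Apply this to all subgroups, by induction on $d$.

\bigskip

\nt {\bf 3. Equivariant Basics.} Let the diagonal torus $\TT$ act on $\PP^n$, with fixed points $p_i$. The class $h$ restricts to $\alpha_i$ at $p_i$, and the tangent weights there are $\alpha_i-\alpha_j$. Define $J$ equivariantly, and replace $x(h+kt)^{n+1}$ in $\phi_d$ by $\prod_j x(h-\alpha_j+kt)$. Everything is now a power series in the $\alpha_j$ with functions of $t$ as coefficients, and Lemma 2.1 holds as before. We will prove that $J=F$ equivariantly. Theorem A is the case $\alpha=0$.

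For a series $G$ of this kind, let $G_{i,a}$ be the germ at $a$ of its restriction to $p_i$. In all our series, each $q$-coefficient of $G_{i,a}$ is an element of $\CC[[\alpha,t]]$ divided by a product of linear forms. By a {\it pole} we mean a pole along a hyperplane whose equation involves $t$. Such a fraction can also be expanded at $t=0$, in $K((t))$, where $K$ is the fraction field of $\CC[[\alpha]]$.

\nt {\bf Definition:} A collection of series $G^H=1+O(q)$, one for each subgroup, is {\it admissible} if there are series $w_i^H\in qK[[q]]$ such that the following hold for $\Gamma$, and likewise for every subgroup.

\medskip

(P1) Apart from $t=0$, the poles of $G_{i,a}$ lie along hyperplanes $kt=\alpha_j-\alpha_i$ with $j\ne i$, $k\ge1$ and $ka=0$. Along such a hyperplane,
$$G_{i,a}-q^k\phi_{k,a}(\alpha_i,t)\,G_{j,a}$$
has no pole.

\medskip

(P2) If $a$ has order $m$, then the expansion at $t=0$ satisfies:
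$$G_{i,a}\in K[[t,q]]\cdot\exp\left(\frac{w_i^{\Gamma_a}(q^m)}{mt}\right).$$

\nt {\bf Proposition 3.1:} {\it There is at most one admissible collection for which every $x^H(t)(G^H-1)$ is purely polar.}

\medskip

{\bf Proof:} Suppose two of them agree below degree $d$, for all $H$. Then so do their series $w_i^H$, since $w_i^H$ is the residue of $\log G^H_{i,0}$ at $t=0$. Let $\delta$ be the difference of the coefficients of $q^d$.

By (P2), $\delta_{i,a}$ has at most a simple pole at $t=0$ if $a=0$. It has no pole there if $a\neq0$, because then $m\ge2$. By (P1) it has no other poles. So $x_a(t)\delta_{i,a}$, multiplied by a nonzero polynomial in $\alpha$, lies in $\CC[[\alpha,t]]$, and hence $x_a(t)\delta_{i,a}$ contains no negative powers of $t$. The restriction of $x(t)\delta$ to each $p_i$ is therefore both regular and purely polar, and $\delta=0$.

\medskip

It remains to show that $J$ and $F$ are admissible.

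\nt {\bf Lemma 3.2:} {\it $J$ satisfies (P1).}

\medskip

{\bf Proof:} Write $M=\Mb_{0,1}(\PP^n,d)$, and let $\bt$ be a line with character $a$ and Chern class $t$. Set $V_0=0$ and:
$$V_d(\bt)=TM-e^*T\PP^n-E_d+\bt+\bt\otimes L.$$
The fixed locus of $\TT$ in $IM$ is the union of the $IZ$ over the fixed components $Z\subset M$. If $Z$ has normal bundle $N$, then $IZ$ has normal bundle $N^\Gamma$, and $\td(N)/c_{\rm top}(N^\Gamma)=1/\epsilon(N)$. So localization \cite{GP} on $IM$ gives:
\begin{equation}\label{loc}
J_{i,a}=1+\sum_{d>0}q^d\sum_{Z\subset e^{-1}(p_i)}\left\langle\frac1{\epsilon(V_d(\bt)-TZ)}\right\rangle_Z.
\end{equation}

If the marked point is on a contracted component, then $\psi$ is nilpotent on $Z$ and the only pole is $t=0$. Otherwise it is on a $k$-fold cover of a line $p_ip_j$, and $Z=B\mu_k\times Z'$. Here $Z'$ is a fixed component of degree $d-k$ over $p_j$, or a point if $d=k$. The tangent line at the far end of the cover is $L^{-1}$, of weight $t'=(\alpha_j-\alpha_i)/k$. Normalizing the node gives $V_d(\bt)=V_k(\bt)+V_{d-k}(L^{-1})$. Filtering sections by their order at the marked point gives:
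$$V_k(\bt)=\bt+\bt\otimes L-1-L^{-1}+\sum_{j'=0}^n\sum_{c=1}^k\CC_{\alpha_i-\alpha_{j'}}\otimes L^{-c}
-\sum_s\sum_{c=1}^{kl_s}\CC_{l_s\alpha_i}\otimes L^{-c}.$$
The terms $1+L^{-1}$ are the vector fields vanishing at the marked point, and the $1$ cancels the summand with $(j',c)=(j,k)$.

The components of $IB\mu_k$ are indexed by the characters $b$ of $L$, with $kb=0$. Summed over $d$ and $Z'$, the component $b$ contributes:
$$\frac{q^k}{k}\cdot\frac{x_{-b}(t')}{x_a(t)\,x_{a+b}(t-t')}\cdot
\Big[x_0(\alpha_i-\alpha_j+kt)\,\phi_{k,-b}(\alpha_i,t)\,J_{j,-b}\Big]_{t=t'}.$$
This has a pole at $t=t'$ only if $b=-a$. The lemma follows, because $1/(k\,x_0(t-t'))$ and $1/x_0(kt-kt')$ have the same principal part.

\bigskip

\nt {\bf 4. The Poles at the Torsion Points.} Fix $i$ and a character $a$ of order $m$. Let $M=\Mb_{0,2}(\PP^n,d)$. Let $N$ be the graph space of stable maps to $\PP^n\times\PP^1$ of bidegree $(d,1)$, with one marked point lying over $\infty$. Both are smooth and proper.

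The {\it spine} of a curve in $M$ is the chain of components from the first marked point to the second. In $N$ it is the chain from the parametrized component to the marked point. In both spaces, the curves with a node between two components of the spine form a normal crossings divisor $D$. The spine is oriented, so each of its components has a coordinate, unique up to scale.

Let $R_a(d)$ and $N_a(d)$ be the stacks of $\TT$-fixed points of $M$ and $N$, respectively, whose spine maps to $p_i\in\PP^n$, together with an action of $\Gamma$ on the curve. The action must fix the marked points, commute with the map to $\PP^n$, and rotate each component of the spine by $a$.

Locally these stacks are fixed loci of $\TT$ and a finite group. The conditions on the spine are open and closed, because a node can be smoothed within a fixed locus only if its smoothing parameter is invariant. So $R_a(d)$ and $N_a(d)$ are smooth and proper. The smoothing parameters of the nodes of the spine are invariant, so they meet $D$ transversally.

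Let $E_d$ now be the bundle of sections vanishing on the spine, and set:
$$U=TM(-\log D)+1-T_{p_i}\PP^n-E_d\quad\mbox{on } R_a(d),$$
$$U=TN(-\log D)-T_{p_i}\PP^n-E_d\quad\mbox{on } N_a(d).$$
Split $U$ into its $\TT$-fixed and $\TT$-moving parts, and define:
$$\Omega=\frac{\td(U^{\rm fix})}{\epsilon(U^{\rm mov})},\qquad
W_a(q)=\sum_{d>0}q^d\int_{R_a(d)}\Omega\ \in qK[[q]].$$

The next two lemmas show that $J$ satisfies (P2), with $w_i^H=W_0^H$.

\nt {\bf Lemma 4.1:} $J_{i,a}\cdot\exp(-W_a/t)\in K[[t,q]]$.

\medskip

{\bf Proof:} Let $\CC^*$ rotate $\PP^1$ with tangent weight $t$ at $0$. Since $N_a(d)$ is proper, the equivariant integral of $\Omega$ over it lies in $K[[t]]$.

A fixed point consists of a one-pointed map of degree $d_1$ attached at $0$ and a two-pointed map of degree $d_2$ attached at $\infty$. Either is absent if its degree is zero. So the fixed loci are the products $IZ\times R_a(d_2)$, with $Z$ as in (\ref{loc}). In $N$, the normal directions are $\bt+\bt\otimes L$ from the node at $0$, and the smoothing of the node at $\infty$, which has Chern class $-t-\psi_1$. In $TN(-\log D)$ this last direction is replaced by a trivial line. Thus $U$ restricts to $V_{d_1}(\bt)+U_{R_a(d_2)}$, and localization together with (\ref{loc}) gives:
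$$\sum_{d\ge0}q^d\int_{N_a(d)}\Omega=J_{i,a}\cdot\left(1+\sum_{d>0}q^d\int_{R_a(d)}\frac{\Omega}{-t-\psi_1}\right).$$

It remains to evaluate the last factor. Let $D_{d_1,d_2}\subset M$ be the component of $D$ with degree $d_j$ on the side of the $j$th marked point. The divisor relation of \cite{LP} is:
$$e_2^*h-e_1^*h=d\,\psi_1-\sum d_2\,D_{d_1,d_2}.$$
The left side vanishes on $R_a(d)$. The divisor $D_{d_1,d_2}$ cuts out $R_a(d_1)\times R_a(d_2)$, on which $U$ is the sum of the classes from the two factors, so that $\Omega$ is their product. The series $P_k=\sum_d q^d\int_{R_a(d)}\Omega\,\psi_1^k$ therefore satisfy $P_k'=P_{k-1}P_0'$. Hence $P_k=W_a^{k+1}/(k+1)!$, and the last factor is $\exp(-W_a/t)$.

\nt {\bf Lemma 4.2:} {\it If $H=\Gamma_a$, then $W_a(q)=\frac1m W_0^H(q^m)$.}

\medskip

{\bf Proof:} The {\it core} of a curve in $R_a(d)$ is the largest connected subcurve that contains the spine, maps to $p_i$, and is fixed pointwise by $H$. The rest of the curve is a disjoint union of {\it arms}. An arm is a one-pointed $\TT$-fixed map over $p_i$ with an action of $H$, whose tangent line $L$ has a nontrivial character or a nonzero $\TT$-weight. Let ${\cal A}$ be the stack of arms. It depends only on $H$. The nodes joining the arms to the core cannot be smoothed in $R_a(d)$, so this decomposition holds in families.

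The group $\Gamma/H=\mu_m$ acts freely on the spine away from its nodes and its two ends, so it permutes the arms freely. Suppose there are $k$ orbits. Ordering them and choosing an arm in each gives an \'etale cover, of degree $m^kk!$, of the corresponding part of $\coprod_d R_a(d)$. This cover is
$$Y_k\times{\cal A}^k,$$
where $Y_k\subset\Mb_{0,2+mk}$ is the closure of the locus of curves $(\PP^1;0,\infty,\zeta y_s)$ with $\zeta\in\mu_m$ and $1\le s\le k$. Indeed, the curve is recovered from its core and the chosen arms $C_s$ by attaching the curves $\Gamma\times_HC_s$. Its degree is $m$ times the total degree of the $C_s$. The variety $Y_k$ is a component of the fixed locus of $\mu_m$, so it is smooth. Dividing the core by $\mu_m$ gives a morphism $g:Y_k\to\Mb_{0,2+k}$ of degree $m^{k-1}$.

For $H$ and its trivial character, the same construction gives the cover $\Mb_{0,2+k}\times{\cal A}^k$, of degree $k!$. We claim that in equivariant K-theory:
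\begin{equation}\label{ind}
U={\rm Ind}_H^\Gamma\,(g\times1)^*U^H.
\end{equation}
Then $\Omega=(g\times1)^*\Omega^H$, and the lemma follows, the factor $1/m$ being $m^{k-1}/m^k$.

To prove (\ref{ind}), let $L_s$ be the tangent line of the core at $y_s$. It is pulled back under $g$, since the quotient map of the core is \'etale at $y_s$. The $s$th orbit of arms contributes
$${\rm Ind}_H^\Gamma\big(T\Mb_{0,1}(\PP^n,d_s)-T_{p_i}\PP^n-E_{d_s}+L_s\otimes L\big)$$
to $U$, as required. What is left is the contribution of the core. We must show that on $Y_k$:
\begin{equation}\label{core}
T\Mb_{0,2+mk}(-\log D)+1=\CC[\mu_m]\otimes g^*\big(T\Mb_{0,2+k}(-\log D)+1\big).
\end{equation}

First replace $D$ by the whole boundary, so that the fiber of the logarithmic tangent bundle at $C$ is $H^1(C,\omega_{\log}^{-1})$. For $k=1$, $Y_1$ is a point and both sides are the regular representation. For $k>1$, let $c:C\to C'$ forget the last orbit $O$ of points and stabilize. A component off the spine contains at most one point of $O$, so every component keeps at least two special points. Thus $c^*\omega_{C',\log}=\omega_{C,\log}(-O)$, and there is an exact sequence:
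$$0\to\bigoplus_{y\in O}T_yC\to H^1(C,\omega_{\log}^{-1})\to H^1(C',\omega_{\log}^{-1})\to0.$$
The first term is $\CC[\mu_m]\otimes L_k$. The same sequence holds on $\Mb_{0,2+k}$ with first term $L_k$, so this version of (\ref{core}) follows by induction.

To return to $D$, we add ${\cal O}(B)-1$ for each boundary divisor $B\not\subset D$. Those that meet $Y_k$ form free $\mu_m$-orbits, and the members of an orbit cut out the same reduced divisor on $Y_k$. The quotient map is \'etale at the corresponding nodes. So if $\bar B\not\subset D$ is a boundary divisor of $\Mb_{0,2+k}$, then $g^*\bar B$ is the disjoint union of the divisors lying over it, each with multiplicity one. The same class is therefore added to both sides, and (\ref{core}) is proved.

\bigskip

\nt {\bf 5. The Hypergeometric Side.} We need a formal version of the method of stationary phase. Let $K$ be any ${\bf Q}$-algebra for the moment. Put $z=mt$ and $Q=q^m$, and for $W\in QK[[Q]]$ let:
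$${\cal M}(W)=K[[t,q]]\cdot\exp(W(Q)/z)\subset K((t))[[q]].$$

\nt {\bf Lemma 5.1:} {\it Let $V$ lie in the ideal $(y^2,Q)$ of $K[[y,Q]]$, and let $c_d\in K[[y,t,q]]$ depend only on $d$ modulo $m$. Then the operator
$$q^d\mapsto q^d\,c_d(dt,t,q)\exp\big(V(dt,Q)/z\big)$$
carries ${\cal M}(W)$ into ${\cal M}(W')$, where $W'$ depends only on $V$ and $W$, and not on $m$ or the $c_d$.}

\medskip

{\bf Proof:} The module ${\cal M}(W)$ is closed under coefficientwise $t$-adic limits. It is preserved by $q$, by $\theta=tq\,\partial/\partial q$, and by projection to the terms in a given residue class of $d$. So we may take $c_d=1$.

Rename the second argument of $V$ as an independent variable $Q_1$. For $G\in{\cal M}(W)$, let $G_u=\exp(uV(\theta,Q_1)/z)G$. Solve
$$\frac{\partial W_u}{\partial u}=V\Big(Q\frac{\partial W_u}{\partial Q},Q_1\Big),\qquad W_0=W$$
by induction on the degree in $(Q,Q_1)$. The coefficients of $G_u$ and $W_u$ are polynomials in $u$.

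Conjugation by $\exp(W_u/z)$ turns $\theta$ into $\theta+Q\,\partial W_u/\partial Q$, and $\theta$ vanishes modulo $t$. So the terms in $1/z$ cancel in the differential equation for $\widetilde G_u=G_u\exp(-W_u/z)$. It reads $\partial\widetilde G_u/\partial u=B_u\widetilde G_u$, with an operator $B_u$ that preserves power series in $t$. Thus no $u$-derivative of $\widetilde G_u$ at $u=0$ contains negative powers of $t$, and neither does $\widetilde G_1$. Take $W'=W_1|_{Q_1=Q}$.

\medskip

We also use the Euler-Maclaurin formula. Given $f\in K[[y,t]]$ with $f(0,0)=1$, set $\log\Delta(y)=\frac1z\int_0^y\frac{z\partial_y}{\exp(z\partial_y)-1}\log f\,dy$. Then:
\begin{equation}\label{EM}
\Delta(y+z)=f(y,t)\Delta(y),\qquad \log\Delta(y)\in\frac1z\int_0^y\log f(y,0)\,dy+yK[[y,t]].
\end{equation}

\nt {\bf Proposition 5.2:} {\it $F$ is admissible.}

\medskip

{\bf Proof:} The poles of $F_{i,a}$ are visibly those allowed by (P1). Suppose $ka=0$. Then $\phi_{d,a}(h,t)=\phi_{k,a}(h,t)\phi_{d-k,a}(h+kt,t)$ for $d\ge k$, and the exponential in $F$ depends on $h$ and $d$ only through $h+dt$ and $da$. So the terms of $F_{i,a}$ with $d\ge k$ add up to
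$$q^k\phi_{k,a}(\alpha_i,t)\,F_a|_{h=\alpha_i+kt}.$$
Along $kt=\alpha_j-\alpha_i$, the factor $\phi_{k,a}$ has a simple pole, and the last factor is regular and agrees with $F_{j,a}$. The terms with $d<k$ are regular there. This proves (P1).

For (P2), let $a$ have order $m$ and kernel $H$. We have $\phi_{d,a}(\alpha_i,t)=\prod_{k=1}^d r_k(kt,t)$, where
$$r_k(y,t)=\frac{\prod_s\prod_{c=0}^{l_s-1}x_{(kl_s-c)a}\big(l_s(\alpha_i+y)-ct\big)}{\prod_jx_{ka}(\alpha_i-\alpha_j+y)}$$
depends only on $k$ modulo $m$. It is a unit of $K[[y,t]]$ if $m\nmid k$, and a unit divided by $y$ if $m\mid k$. By (\ref{norm}):
$$y\prod_{k=1}^m r_k(y,0)=\frac{y\prod_sx_0^H\big(l_s(\alpha_i+y)\big)^{l_s}}{\prod_jx_0^H(\alpha_i-\alpha_j+y)}.$$
Write the right side as $C\exp(v'(y))$, with $C\in K^*$ and $v\in y^2K[[y]]$. These depend only on $x^H$. Apply (\ref{EM}) to $f=C^{-1}(y+z)\prod_{k=1}^m r_k(y+kt,t)$. With $\nu=\lfloor d/m\rfloor$, and series $c_d$ as in Lemma 5.1, we get:
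$$\phi_{d,a}(\alpha_i,t)=\frac{C^\nu}{\nu!\,z^\nu}\,c_d(dt,t)\exp\big(v(dt)/z\big).$$

In the exponent of $F_a$, a subgroup $H'$ contributes a pole only if $H'\subset H$. So the exponent is $\Lambda^H(h+dt,Q)/z$ plus a series of the same type as $c_d$, where:
\begin{equation}\label{Lam}
\Lambda^H(p,Q)=\sum_{H'\subset H}\sum_{k\ge1}\frac{Q^{k[H:H']}}{[H:H']}\cdot
\frac{\lambda^{H'}_{k,0}\big(x_0^{H'}(p),0\big)}{(x_0^{H'})'(0)}.
\end{equation}
Therefore $F_{i,a}$ is obtained by applying an operator as in Lemma 5.1, with $V=v(y)+\Lambda^H(\alpha_i+y,Q)$, to:
$$\sum_dq^d\frac{C^\nu}{\nu!\,z^\nu}=(1+q+\dots+q^{m-1})\exp(CQ/z).$$
Both $V$ and $W=CQ$ are the same for $(\Gamma,a)$ as for $(H,0)$, hence so is $W'$. This is (P2).

\nt {\bf Proof of Theorem A:} $J$ is admissible by Lemmas 3.2, 4.1 and 4.2, applied to every subgroup. $F$ is admissible by Proposition 5.2. They are equal by Proposition 3.1.

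\bigskip

\nt {\bf 6. Using the Formula.} From now on $\alpha=0$. In the notation of Lemma 2.1, the polar part $[P_d]_-$ gives the invariants of degree $d$, and the regular part gives the $\lambda_d$ needed in higher degrees.

\nt {\bf Example:} Take $\Gamma=\widehat\ZZ^2$, $x_0(w)=w/(1+w)$, and all other $x_a=1$. Then $\langle1\rangle_M$ is the stringy Euler number of $M$, and every subgroup inherits the same genus. The polar part of a function is its principal part plus the sum of all its residues, and $e_!(1)$ is the sum of the residues of $P_d$. For $S=\PP^1$ one finds $\lambda_1=0$, $\lambda_2=4$, $\lambda_3=14$, and $e_!(1)=1,5,19$ in degrees $1,2,3$. Next,
$$P_4=x(t)\phi_4+4\phi_2+14\phi_1+\frac8{x(t)}+\sum_{[\Gamma:H]=2}\frac{2\,x(t)}{x^H(t)}$$
has residues adding up to $19+24+28+8+6=85$. So the stringy Euler numbers of $\Mb_{0,1}(\PP^1,d)$ begin $2,10,38,170$.

\medskip

Now let $S$ be a Calabi-Yau three-fold. Its Gromov-Witten invariants are $N_d=\sum_{k|d}n_{d/k}/k^3$. Restricting to $S$ means working modulo $h^4$.

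\nt {\bf Definition:} $A_k$ and $B_k$ are the functions such that $x(t)A_k$ and $x(t)B_k$ are purely polar, the germs at $a$ are regular if $ka\ne0$, and if $a$ has order $m\mid k$:
$$A_{k,a}=\frac1{(kt)^2}+\frac{\Res A^{\Gamma_a}_{k/m,0}}{mt}+O(1),\qquad
B_{k,a}=\frac{-2}{(kt)^3}+\frac{\Res B^{\Gamma_a}_{k/m,0}}{mt}+O(1).$$

For $a=0$ this puts no condition on the residue. So the conditions prescribe exactly the principal parts of $x(t)A_k$ and $x(t)B_k$, and they define these functions by induction on $k$.

\nt {\bf Proof of Theorem B:} Let $a$ have order $m$ and kernel $H$, and keep $z=mt$ and $Q=q^m$. Let $\phi^0_d$ and $J^0=\sum Q^dJ^0_d$ be the series of ordinary cohomology in these variables. For $d>0$:
$$J_d^0=N_d\left(\frac{d\,\ell}{z^2}-\frac{2\,pt}{z^3}\right)=\frac{N_d\,d^3\,\ell}{(h+dz)^2}.$$
It is enough to prove that
\begin{equation}\label{cy}
J_a=J^0(z,Q)+\frac{W^H(Q)}z+O(1)
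\end{equation}
with $W^H$ depending only on $(H,x^H)$. Indeed, $W^H$ is then the residue of $J^H_0$, so (\ref{cy}) determines the principal parts of $x(t)J$ by induction on the degree. The right side of Theorem B satisfies (\ref{cy}) by the definitions of $A_k$, $B_k$ and $n_d$.

Apply (\ref{EM}) to $f=\prod_{k=1}^mx_{ka}(y+kt)/(C(y+z))$, where $C=(x_0^H)'(0)$, and put $\Theta(p)=\prod_s\Delta(l_sp)/\Delta(p)^{n+1}$. Because $\sum l_s=n+1$, the series $\log\Theta$ is divisible by $p^2$, and the powers of $C$ cancel in:
$$\phi_{m\nu,a}=\phi^0_\nu(h,z)\,\Theta(h+\nu z)/\Theta(h).$$
By (\ref{norm}), the polar term $v(p)/z$ of $\log\Theta$ depends only on $x^H$. For $0<j<m$, the germ $\phi_{m\nu+j,a}$ is $\phi_{m\nu,a}$ times a fixed power series in $h+\nu z$ and $t$. So by Theorem A, $\Theta(h)J_a$ is obtained from $\sum Q^\nu\phi_\nu^0$ by multiplying the $\nu$th term by
$$c'(h+\nu z,t,q)\exp\big((v+\Lambda^H)(h+\nu z,Q)/z\big),$$
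where $c'$ is a power series and $\Lambda^H$ is as in (\ref{Lam}).

The classical mirror theorem (see \S8) gives series $f_1(Q)$ and $f_2(Q)$ with:
$$\sum_\nu Q^\nu\phi^0_\nu=\sum_dQ^dJ^0_d\,\exp\big(p\,f_1(Q)/z+f_2(Q)\big)\Big|_{p=h+dz}.$$
Apply Lemma 5.1 over $\CC[[p]]$ to the exponential on the right. The term of $v(p+y)-v(p)$ that is linear in $y$ only rescales $Q$, by a factor independent of $m$. We obtain:
\begin{equation}\label{cy2}
\Theta(h)J_a=\sum_dQ^dJ_d^0\,c(p,t,q)\exp\big(\Phi(p,Q)/z\big)\Big|_{p=h+dz}
\end{equation}
for power series $c$ and $\Phi$, where $\Phi$ depends only on $(H,x^H)$ and $\Phi(p,0)=v(p)$.

Modulo $h^2$, this reads $J_a=c(h,t,q)\exp(\Phi(h,Q)/z)$, which is (P2) over $\CC[h]/h^2$. Comparing $J$ with the constant series $1$, as in Proposition 3.1, gives $J\equiv1$ modulo $h^2$. Hence $\Phi$ and $c-1$ are divisible by $p^2$.

The term $d=0$ of (\ref{cy2}) now contributes $(\Phi(h,Q)-v(h))/z+O(1)$ to $J_a$. The other terms are multiples of $\ell$, so their remaining factors may be computed modulo $h^2$. There $\Theta(h)=1$, and $p^2$ is divisible by $z$. So $(c-1)\exp(\Phi/z)/p^2$ is regular, and $(\exp(\Phi/z)-1)/p^2$ has at most a simple pole, whose residue in $z$ depends only on $\Phi$ and $d$. This proves (\ref{cy}).

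\nt {\bf Example (Ochanine's genus):} Let $\Gamma=\prod_{p\ne2}\ZZ_p^2$, and identify its characters with the points of odd order on an elliptic curve. Let the $x_a$ be the germs of an odd elliptic function of order two with a simple zero at the origin. Its zeros and poles are the four points of order dividing two, so this is a genus. Every $x^H$ is odd as well.

The two residues of $dt/(x(t)\,x(t+b+w))$ cancel, so the residues of $A_k$ add up to zero, as do those of $B_k$. By induction on $k$ they all vanish. Hence:
$$x(t)\big(J|_S-1\big)=\Big[\,x(t)\sum_{d,k\ge1}n_d\,q^{dk}\big(d\,\wp(kt)\,\ell+\wp'(kt)\,pt\big)\Big]_-$$

\bigskip

\nt {\bf 7. Relative and Many-Pointed Versions.} Let $V$ be a vector bundle on a projective manifold $X$, with Chern roots $v_0,\dots,v_n$. Define $J$ using stable maps to the fibers of $\PP(V)\to X$, with relative tangent bundles in the definition of $e_!$.

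\nt {\bf The Relative Formula:} {\it Theorem A holds with coefficients in $H^*(X)$, if $x(h+kt)^{n+1}$ is replaced by $\prod_jx(h+v_j+kt)$.}

\medskip

{\bf Proof:} By uniqueness, the equivariant $\lambda_k^H$ are symmetric in the $\alpha_j$. By the splitting principle we may assume that $V$ comes from a principal $\TT$-bundle. The relative moduli spaces are then the associated bundles, and we set $\alpha_j=-v_j$ in the equivariant identity $J=F$.

\medskip

Next, let $\tau(h,t)$ be a linear combination of regular functions with values in $H^*(\PP^n)$, whose coefficients are new formal variables $\sigma$. At a marked point whose tangent line has character $b$, inserting $\tau$ means inserting the class $\tau^{(j)}=\tau_b(e_j^*h,-\psi_j)$. Summing over the spaces $\Mb_{0,1+k}(\PP^n,d)$ with $d>0$ or $k\ge2$, set:
$$J(\tau)=1+\frac{\tau}{x(t)}+\sum_{d,k}\frac{q^d}{k!}\,e_!\left(\frac{\epsilon(E_d)\,\tau^{(1)}\cdots\tau^{(k)}}{x(t)\,x(t-\psi)}\right).$$

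\nt {\bf The Many-Pointed Formula:} {\it Keep the $\lambda_k^H$ of Theorem A for $H\ne\Gamma$. There is a unique way to replace $\sum_k q^k\lambda_k^\Gamma$ by a series of such polynomials in $q$ and $\sigma$, without constant term, so that $[x(t)(F-1)]_+=\tau$. Then $F=J(\tau)$.}

\medskip

{\bf Proof:} Existence and uniqueness are proved as in Lemma 2.1. Lift $\tau$ equivariantly. In Lemma 3.2 the extra points all lie on $Z'$. The one new case is a single marked point at the far end of the cover, and it supplies the term $\tau/x(t)$ of $J(\tau)_j$. So (P1) holds.

In \S4, add the extra points to $M$ and $N$, and multiply $\Omega$ by the insertions. For each extra point, $\psi_1$ is the sum of the divisors separating the first marked point from both that point and the second marked point. Adding these relations to the one used before, we find on $R_a$ that $(d+k)\psi_1$ is the sum of the components of $D$ with coefficients $d_2+k_2$. Here $k_2$ counts the extra points on the second side. So Lemma 4.1 holds, using the total degree in $q$ and $\sigma$. If $a\ne0$, a curve in $R_a$ has no smooth $\Gamma$-fixed points besides its two ends, so it carries no extra points and $W_a$ is unchanged.

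Thus $J(\tau)$ satisfies (P2), with a new $w_i^\Gamma$ and the old $w_i^H$ for $H\ne\Gamma$. The same is true of $F$, by the proof of Proposition 5.2, with $\sigma$ treated like $Q_1$ in Lemma 5.1. The proof of Proposition 3.1, by induction on the total degree, gives $F=J(\tau)$.

\bigskip

\nt {\bf 8. The Relationship with Earlier Mirror Theorems.}

\nt {\bf Cohomology:} Take $\Gamma=1$ and $x(t)=t$. Then $\lambda_k$ is homogeneous of degree $1-k(n+1-\sum l_s)$. If $S$ is Fano of index at least two, every $\lambda_k$ vanishes and $J=\sum q^d\phi_d$. In index one only $\lambda_1=-\prod l_s!$ survives. If $S$ is Calabi-Yau, then $\sum q^k\lambda_k=f(q)\xi+g(q)t$, and Theorem A reads:
$$J=\exp\Big(\frac ht f(q)+g(q)\Big)\sum_d\big(q\exp f(q)\big)^d\phi_d.$$
After multiplication by $[S]=\prod l_sh$, these are the three formulas of \cite{Be}.

\nt {\bf K-theory:} Take $\Gamma=\widehat\ZZ$ and $x_\zeta(w)=1-\zeta^{-1}\exp(-w)$ for each root of unity $\zeta$. By the Riemann-Roch theorem for orbifolds \cite{To}, $e_!$ computes the Chern character of the K-theoretic push-forward. The subgroup of index $m$ has $x^H(t)=x(mt)$. The exponential in Theorem A is then the plethystic exponential of \cite{Gi2}.

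\nt {\bf The Elliptic Genus:} Take $\Gamma=\widehat\ZZ^2$. Let $\vartheta$ be the odd theta function of the lattice $\ZZ+\ZZ\omega$, and let $y$ be a point that is not torsion. For a character $(u,v)\in({\bf Q}/\ZZ)^2$, set:
$$x_{(u,v)}(2\pi iw)=\exp(-2\pi ivy)\,\frac{\vartheta(w+u-v\omega)}{\vartheta(w+u-v\omega-y)}.$$
Then $\langle1\rangle_M$ is the orbifold elliptic genus of \cite{BL}. Subgroups $H$ correspond to finite subgroups of the elliptic curve, and $x^H$ is the norm of $x$ along the corresponding isogeny. So in this case of Theorem A, Hecke operators play the part that Adams operations play in K-theory.

\end{document}
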